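# The sharp threshold for steady symmetry breaking of an isotropic active particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard model of a chemically active particle or drop couples Stokes flow outside a sphere to the transport of a solute that the sphere emits. Linear stability analysis, formal asymptotics and simulations place the onset of motion at Péclet number $\mathrm{Pe}=4$. We prove that this is the exact threshold for the full nonlinear steady problem: the isotropic rest state is the only steady state if and only if $\mathrm{Pe}\le4$. No smallness or symmetry is assumed. For $4<\mathrm{Pe}\le7$, every other steady state is self-propelled. The results cover the rigid particle and spherical drops of any viscosity.

## 1. Introduction

Our subject is the difference between a local threshold and a global one. Consider the real equation
$$
x\,(\lambda-\lambda^2-x^2)\big((x-2)^2+(\lambda+2)^2-1\big)=0 .
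$$
An expansion at the origin finds a supercritical pitchfork, which suggests that nonzero solutions exist exactly when $\lambda>0$. Both halves of this guess are wrong. There is a circle of solutions in $-3\le\lambda\le-1$, and there are no nonzero solutions for $\lambda\ge1$. No number of terms in the expansion of the bifurcating branch would reveal the circle.

The same issue arises for *active particles*. A sphere emits a solute uniformly, gradients of the solute along its surface drive a flow, and the flow carries the solute. Michelin–Lauga–Bartolo [MLB13] introduced what is now the reference model of this loop. They found that the rest state is linearly unstable when the Péclet number exceeds $4$, and their simulations settle to steady swimming. Related models of drops go back to Rednikov–Ryazantsev–Velarde [RRV94]. See [ILMD14] for experiments and [Mic23] for a survey.

Matched asymptotic expansions give the swimming speed near threshold as $(\mathrm{Pe}-4)/16$ [MM19, SYS21, Sch23], and describe the slow dynamics there [PS23]. These analyses concern small amplitudes and $\mathrm{Pe}$ close to $4$. They cannot exclude a finite-amplitude swimmer below the threshold, or produce states far above it. As far as we know, the only evidence on either question has been numerical. The existence theory for self-propelled bodies [Gal99, NRS25] does not apply, since it takes the boundary actuation as given.

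We answer both questions.

### 1.1. Main result

Let $\Omega=\{x\in\mathbb R^3:r=|x|>1\}$ and $S=\partial\Omega$. In the frame of a rigid particle, the steady equations are [MLB13, Sch23]
$$
\begin{gathered}
\Delta c=\mathrm{Pe}\;u\cdot\nabla c,\qquad \Delta u=\nabla P,\qquad \operatorname{div}u=0\quad\text{in }\Omega,\\
\partial_rc=-1,\quad u=\nabla_Sc+\omega\times x\quad\text{on }S,\qquad c\to0,\quad u\to-U\quad\text{as }r\to\infty,
\end{gathered}\tag{1.1}
$$
with zero total force and torque on $S$. The velocity $U$ and angular velocity $\omega$ are unknown. A *steady state* is a solution that is smooth up to $S$. The *isotropic state* is $c_0=1/r$, $u=0$.

We treat a slightly larger class of models, in which the slip is $\nabla_SMc$ for an admissible mobility operator $M$ (§2.2). The number $m_2\in(0,1]$ below is the eigenvalue of $M$ on spherical harmonics of degree two. The rigid particle has $m_2=1$. Drops are treated in §7.

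**Theorem 1.** *Let $M$ be admissible and $\mathrm{Pe}>0$.*

1. *If $\mathrm{Pe}\le4$, the isotropic state is the only steady state.*
2. *For every $\mathrm{Pe}>4$, there is a non-isotropic steady state.*
3. *If $4<\mathrm{Pe}\le7/m_2$, every non-isotropic steady state has $U\neq0$, and an axisymmetric one exists.*
4. *Every steady state with $\mathrm{Pe}\ge4$ has $|U|\le C(\mathrm{Pe}-4)$, with $C$ an absolute constant.*

*Remark.* Parts 1 and 4 concern all steady states, whether or not they are connected to the isotropic one. There are no subcritical branches or isolated families below the threshold, and no finite speed appears abruptly above it.

*Remark.* For $\mathrm{Pe}>7/m_2$ we do not prove that the state in part 2 swims. It may only stir the fluid, as drops are observed to do at large $\mathrm{Pe}$ in [MM19]. We make no claims about stability or unsteady solutions.

### 1.2. Method of proof and plan of the paper

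After eliminating the flow in §2, we proceed as follows.

- In §3 we treat states with $U=0$ by the energy method of hydrodynamic stability [Ser59]. This is the easiest case.
- In §4 we construct, for each possible speed, an explicit approximate solution, or *quasimode*. It is accurate both near the sphere and in the distant wake, the two regions of Acrivos–Taylor [AT62]. Pairing such a quasimode with an estimate uniform in the small parameter is a technique used in low-energy scattering [Hin22, Sus24]. Here the constants must also be good when the parameter is of order one.
- In §5 we formulate a compact fixed point problem, prove a priori bounds, and linearize.

These are combined in §6. Uniqueness follows from the energy method, with the quasimode as a background field in the sense of [DC94]. Existence follows by comparing Leray–Schauder indices in different symmetry classes, as in equivariant degree theory [IV03].

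Appendix A contains the elementary estimates on the quasimode. All numerical constants can be checked by hand.

### 1.3. The role of the wake

The following explanation is not used in the proof. Put $k=\mathrm{Pe}\,|U|/2$, and let $a$ be the dipole coefficient of $c$ on $S$. Force balance says that $a=3k/\mathrm{Pe}$. A swimmer with $\mathrm{Pe}\le4$ therefore needs $a\ge\frac34k$.

For small $k$, transport of the solute supplies $a\approx\frac34k-\frac32k^2$. The negative term comes from the wake at distance $1/k$. We must show that a deficit persists at every attainable speed, whatever the higher modes of the flow are doing.

Comparison with $c_0$ cannot show this, since $\nabla(c-c_0)$ has $L^2$ norm of order $k^{1/2}$. Comparison with the quasimode leaves an error of order $k^2$. This is the same order as the deficit, and it turns out to have a smaller constant.

## 2. Setup and the admissible mobilities

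### 2.1. Notation

We write $\mu=x_3/r$ and $t=1/r$. The average over $S$ is $\langle\cdot\rangle$. An integral $\int f$ without limits means $\frac1{4\pi}\int_\Omega f\,dx$, and $\|f\|^2=\int|f|^2$. The projection onto spherical harmonics of degree $n$ is $\Pi_n$, and
$$
|g|_*^2=\sum_{n\ge2}(n+1)\langle(\Pi_ng)^2\rangle .
$$

Let $\mathcal H$ be the completion of $C_c^\infty(\overline\Omega)$ in the norm $\|\nabla\zeta\|$. This norm controls $\|\zeta/r\|$, the $L^6(\Omega)$ norm and the $L^4(S)$ norm. Different degrees are orthogonal in $\mathcal H$, and Dirichlet's principle gives
$$
(n+1)\langle(\Pi_n\zeta)^2\rangle\le\|\nabla\Pi_n\zeta\|^2 .\tag{2.1}
$$

**Lemma 2.1.** *Let $N_0,N_1,N_2$ be the $\mathcal H$ norms of the parts of $\zeta$ of degree $0$, $1$ and at least $2$. Put $Q^2=6N_0^2+2N_1^2+N_2^2$. Then*
$$
\langle\zeta^2\rangle\le Q^2/3,\qquad\|\zeta/r^2\|\le0.26\,Q .
$$

*Proof.* The first bound follows from (2.1). If $\zeta=y(t)Y$, with $Y$ a normalized harmonic of degree $n$, then $y(0)=0$ and
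$$
\|\nabla\zeta\|^2=\int_0^1\Big(y'^2+\frac{n(n+1)}{t^2}y^2\Big)dt,\qquad\|\zeta/r^2\|^2=\int_0^1y^2\,dt .
$$
The least value of the quotient is $x_n^2$, where $x_n$ is the first positive zero of $(xj_n(x))'$ and $j_n$ is the spherical Bessel function. These numbers increase with $n$, and $x_0=\pi/2$, $x_1=2.743\ldots$, $x_2=3.870\ldots$. Each of $6x_0^2$, $2x_1^2$, $x_2^2$ exceeds $14.8>0.26^{-2}$. ∎

### 2.2. The flow

Given a function $g$ on $S$, write $\Pi_1g=\frac32V\cdot x$. Let $H$ be the decaying harmonic function on $\Omega$ with boundary value $g-\Pi_0g-\Pi_1g$. Define
$$
v_g=\nabla\Big[(V\cdot x)\Big(1+\frac1{2r^3}\Big)\Big]+\operatorname{curl}A_g,\qquad A_g=\tfrac12(r^2-1)\,\nabla H\times x .\tag{2.2}
$$
This is the classical squirmer solution [Bla71, MLB13], summed over modes. It is the unique force- and torque-free Stokes flow with slip $\nabla_Sg$. It has $\omega=0$, and $v_g=V+O(r^{-2})$.

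Interior estimates bound $(r-1)|\nabla H|$ by $C\sup|g|$. If $g\in C^{j,\gamma}$ with $0<\gamma<1$, they give $|\nabla^{j+i}H|\le C(r-1)^{\gamma-i}$ near $S$ for $i=1,2$. Hence
$$
\sup|A_g|\le C\sup|g|,\qquad\|A_g\|_{C^{j,\gamma}(\overline\Omega)}\le C_{j,\gamma}\|g\|_{C^{j,\gamma}(S)} .\tag{2.3}
$$
Since $A_g=0$ on $S$, for any smooth $h$ and $\zeta\in C_c^\infty(\overline\Omega)$ we have
$$
-\int\zeta\,\operatorname{curl}A_g\cdot\nabla h=\int(A_g\times\nabla h)\cdot\nabla\zeta .\tag{2.4}
$$

**Lemma 2.2.** *We have $\|A_g/r^2\|^2\le\frac4{105}|g|_*^2$ and $\|A_g/r^{3/2}\|^2\le\frac1{12}|g|_*^2$. If $Y$ is a harmonic of degree $n\ge2$, then*
$$
\int(A_g\times\nabla c_0)\cdot\nabla(r^{-n-1}Y)=\tfrac14\langle gY\rangle .\tag{2.5}
$$

*Proof.* For $g$ of degree $n\ge2$,
$$
A_g=\tfrac12(r^2-1)r^{-n-1}\nabla_Sg\times e_r,\qquad A_g\times\nabla c_0=\tfrac12(r^2-1)r^{-n-3}\nabla_Sg .
$$
Different degrees are orthogonal on each sphere. Integration in $r$ gives (2.5). It also shows that the two squared norms equal $|g|_*^2$ times
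$$
\frac{2n}{(2n-1)(2n+1)(2n+3)}\quad\text{and}\quad\frac1{4(n^2-1)} .
$$
Both factors are largest at $n=2$. ∎

We call $M$ an *admissible mobility* if
$$
M=\Pi_1+\sum_{n\ge2}m_n\Pi_n,\qquad m_n=\alpha+\frac\beta{2n+1},\qquad\alpha,\beta\ge0,\quad0<m_2\le1 .
$$
The single layer potential on $S$ has eigenvalues $1/(2n+1)$. So $M$ is bounded on $C(S)$ and on every $C^{j,\gamma}(S)$. The rigid particle has $\alpha=1$, $\beta=0$.

A steady state is now a function $c\in C^\infty(\overline\Omega)$ with
$$
\Delta c=v_g\cdot\nabla c,\qquad\partial_rc|_S=-1,\qquad c\to0,\tag{2.6}
$$
where $g=\mathrm{Pe}\,M(c|_S)$. The velocities are $u=v_g/\mathrm{Pe}$ and $U=-V/\mathrm{Pe}$.

### 2.3. The energy identity

**Lemma 2.3.** *Let $v\in C^1(\overline\Omega)$ be divergence-free and tangent to $S$, and let $\Lambda\in\mathcal H^*$. Suppose that $\eta\in C^2(\overline\Omega)$ tends to zero at infinity and*
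$$
\int(\nabla\eta\cdot\nabla\zeta+\zeta\,v\cdot\nabla\eta)=\Lambda(\zeta)\qquad\text{for all }\zeta\in C_c^\infty(\overline\Omega).
$$
*Then $\eta\in\mathcal H$ and $\|\nabla\eta\|^2=\Lambda(\eta)$.*

*Proof.* Test with the compactly supported Lipschitz function $\zeta_\delta=\operatorname{sgn}(\eta)(|\eta|-\delta)_+$. The transport term is $\frac12\int\operatorname{div}(\zeta_\delta^2v)=0$. Thus $\|\nabla\zeta_\delta\|^2=\Lambda(\zeta_\delta)$, which bounds $\zeta_\delta$ in $\mathcal H$. Monotone convergence gives $\nabla\eta\in L^2$, and then $\zeta_\delta\to\eta$ in $\mathcal H$ as $\delta\to0$. ∎

In particular, every solution of (2.6) satisfies
$$
\|\nabla c\|^2=\langle c\rangle\le1,\qquad\|\nabla(c-c_0)\|^2=1-\langle c\rangle .\tag{2.7}
$$

## 3. Analysis at zero speed

**Proposition 3.1.** *If $m_2\mathrm{Pe}\le7$, a steady state with $U=0$ is isotropic.*

*Proof.* Put $\eta=c-c_0$, $X_n=\nabla\Pi_n\eta$ and $E_n=A_{\Pi_ng}\times\nabla c_0$. By (2.4) and Lemma 2.3,
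$$
\|\nabla\eta\|^2=\sum_{n\ge2}\int E_n\cdot X_n .
$$
Let $K_n$ be the gradient of the decaying harmonic extension of $\Pi_nc|_S$. Then $\int K_n\cdot X_n=\|K_n\|^2=|\Pi_nc|_*^2$. Lemma 2.2 gives
$$
\|E_n\|\le7\sqrt{4/105}\,\|K_n\|,\qquad\int E_n\cdot K_n\le\tfrac7{12}\|K_n\|^2 .
$$
In a real Hilbert space, $(E,X)(K,X)\le\frac12\big(\|E\|\|K\|+(E,K)\big)\|X\|^2$, as one sees by diagonalizing the left side. Therefore
$$
\int E_n\cdot X_n\le\tfrac72\Big(\sqrt{4/105}+\tfrac1{12}\Big)\|X_n\|^2\le0.98\,\|X_n\|^2 .
$$
This also holds if $K_n=0$, since then $E_n=0$. Summing over $n$ gives $\eta=0$. ∎

## 4. Lemma producing $O(k^2)$-quasimodes

Fix $0<k\le0.82$ and let $\phi=\mu(r+\frac12t^2)$. The first term of (2.2), with $V=2ke_3$, is $2k\nabla\phi$. We solve (2.6) approximately for this flow.

Since $\phi$ is harmonic,
$$
e^{-k\phi}(\Delta-2k\nabla\phi\cdot\nabla)e^{k\phi}=\Delta-k^2|\nabla\phi|^2 .\tag{4.1}
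$$
In the wake, this operator is modeled by $\Delta-k^2$. That operator annihilates the monopole $\psi=e^{-kr}/r$ and the dipole $-\partial_3\psi=y\psi$, where $y=\mu(k+t)$. Consequently, for any constant $\sigma$,
$$
(\Delta-k^2)(\psi e^{-\sigma y})=\sigma^2|\nabla y|^2\,\psi e^{-\sigma y} .\tag{4.2}
$$
We take a multiple of $e^{k\phi}\psi e^{-\sigma y}$ and choose the constants to fit the flux through $S$. Set
$$
\ell=1+k,\qquad p=\frac{3k}{2(1+\ell^2)},\qquad\sigma=\ell p,
$$
$$
\rho=k(r-1),\qquad\xi=k(1-\sigma)-\sigma t+\tfrac k2t^2,\qquad z=\rho+\xi,\qquad h=\frac{e^{z\mu-\rho}}{\ell r} .
$$
At $r=1$ we have $z=p$ and $\partial_rz=\sigma$. By (4.1) and (4.2), the errors in the equation and in the boundary condition are
$$
\begin{aligned}
f&:=\Delta h-2k\nabla\phi\cdot\nabla h=\big[k^2(1-|\nabla\phi|^2)+\sigma^2|\nabla y|^2\big]h,\\
B&:=1+\partial_rh|_S=1-(1-p\mu)e^{p\mu} .
\end{aligned}\tag{4.3}
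$$

**Lemma 4.1.** *For $0<k\le0.82$ we have $0<h\le2/r$, and:*

(a) $r^4|\nabla h|^2\le0.88+0.205\,r$;

(b) $\|r^2f\|\le(0.98\,k^2+0.64\,k\sigma^2)/\ell$;

(c) $\langle B^2\rangle^{1/2}\le0.233\,p^2$, $\quad|h|_*\le0.265\,p^2/\ell$, $\quad3\langle\mu h\rangle\le(p+0.007k^2)/\ell$.

The proof is in Appendix A.

## 5. Lemmas on the solution map

Let $\mathcal X$ be the space of mean-zero functions in $C^{2,1/2}(S)$. The elliptic estimates used in this section can be found in [GT01].

**Lemma 5.1.** *For each $g\in\mathcal X$, the linear problem (2.6) has a unique classical solution $c_g$. It satisfies $0\le c_g\le C_0$, with $C_0$ independent of $g$. The map*
$$
\Phi:\mathcal X\to\mathcal X,\qquad\Phi(g)=M(c_g|_S),
$$
*is continuous, compact on bounded sets, and $O(3)$-equivariant. The mean $\langle c_g\rangle$ is continuous in $g$.*

*Proof.* Uniqueness follows from Lemma 2.3, and it implies equivariance.

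For existence, solve on $1<r<R$ with $c=0$ at $r=R$, using the Lax–Milgram theorem. The transport term drops out when we test with $c$ or its truncations. We obtain $c\ge0$, $\|\nabla c\|\le1$, and
$$
\|\nabla(c-\delta)_+\|^2=\langle(c-\delta)_+\rangle\qquad(\delta\ge0).
$$
Let $m(\delta)$ be the area of $S\cap\{c>\delta\}$. The $L^4(S)$ trace inequality gives $(\delta'-\delta)^4m(\delta')\le Cm(\delta)^3$ for $\delta'>\delta$. By Stampacchia's iteration, $m(C_0)=0$ for an absolute constant $C_0$. The maximum principle gives $c\le C_0$ everywhere.

By (2.3) and Schauder estimates, we can let $R\to\infty$ along a subsequence. The limit lies in $L^6\cap C^{3,1/2}(\overline\Omega)$, so it tends to zero. Its norm in that space is bounded for bounded $g$, which gives compactness. These bounds and uniqueness show that $c_{g_i}\to c_g$ in $C^3_{\rm loc}(\overline\Omega)$ whenever $g_i\to g$. ∎

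The a priori bound is more delicate. Near $S$ the velocity has the size of $\nabla c$, so an $L^\infty$ bound on $c$ is exactly scale-invariant. We gain regularity by moving the drift into the skew part of the leading coefficient, as in [Osa87, SSŠZ12].

**Lemma 5.2.** *For each $\mathrm{Pe}>0$, the solutions of $g=\tau\Phi(g)$ with $0\le\tau\le\mathrm{Pe}$ form a bounded subset of $\mathcal X$. For each of them, $c_g\in C^\infty(\overline\Omega)$.*

*Proof.* Lemma 5.1 bounds $\sup|g|$, and (2.3) then bounds $\sup|A_g|$. The field $b_g=v_g-\operatorname{curl}A_g$ is bounded with all its derivatives. The function $\eta=c_g-c_0$ solves
$$
\operatorname{div}(\nabla\eta-A_g\times\nabla\eta-A_g\times\nabla c_0)=b_g\cdot\nabla\eta+b_g\cdot\nabla c_0,
$$
with zero conormal derivative. The leading coefficient is bounded, and its symmetric part is the identity.

Reflect evenly across $S$ by $r\mapsto2-r$. The De Giorgi–Nash theorem [GT01, Theorem 8.24] gives Hölder estimates for uniformly elliptic divergence-form equations with bounded, possibly nonsymmetric, coefficients. It bounds $\eta$ in $C^{0,\gamma}$ near $S$, with $\gamma>0$ independent of the solution.

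Now $g$ and $A_g$ are bounded in $C^{0,\gamma}$. The reflected leading coefficients and divergence-form data are Hölder continuous, since $A_g=0$ on $S$. So [GT01, Theorem 8.32] bounds $\eta$ in $C^{1,\gamma}$. From there, each use of (2.3) and the Neumann Schauder estimate gains one derivative. ∎

Thus non-isotropic steady states correspond to nonzero fixed points of $\mathrm{Pe}\,\Phi$. Define
$$
\mathrm{Pe}_1=4,\qquad\mathrm{Pe}_n=\frac{4(n+1)}{m_n}\quad(n\ge2),\qquad L=\sum_{n\ge1}\mathrm{Pe}_n^{-1}\Pi_n .
$$
The $\mathrm{Pe}_n$ increase strictly to infinity. They are the linear thresholds found in [MLB13, MM19].

**Lemma 5.3.** *The operator $L$ is compact on $\mathcal X$. As $g,g'\to0$ in $\mathcal X$ with $\Pi_1g'=0$,*
$$
\|\Phi(g)-\Phi(g')-L(g-g')\|_{\mathcal X}=o(\|g-g'\|_{\mathcal X}) .
$$

*Proof.* We begin with a Neumann estimate. Suppose that $d\in C^3(\overline\Omega)$, that $\partial_rd|_S=0$, and that the components of $\nabla d$ lie in $\mathcal H$. With $X=\nabla d|_S$, integration by parts gives
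$$
\|\nabla^2d\|^2=\|\Delta d\|^2+\langle|X|^2\rangle .
$$
Since $X$ is tangent to $S$, we have $|\langle X\rangle|^2\le\frac23\langle|X|^2\rangle$. So (2.1) gives
$$
\|\nabla^2d\|^2\ge2\langle|X|^2\rangle-|\langle X\rangle|^2\ge\tfrac43\langle|X|^2\rangle ,
$$
and hence $\|\nabla^2d\|\le2\|\Delta d\|$. This controls $\nabla d/r$ in $L^2$ and $\nabla d$ in $L^6$. Local Schauder estimates, applied modulo constants, give
$$
[d]:=\|\nabla d/r\|+\|\nabla d\|_{C^{1,1/2}(\overline\Omega)}\le C\|\Delta d\|_{\mathcal Y},\qquad\mathcal Y=L^2\cap C^{0,1/2}(\overline\Omega).\tag{5.1}
$$
Note that $\|M(d|_S)\|_{\mathcal X}\le C[d]$, because $M$ kills constants.

Next we solve $\Delta d_g=v_g\cdot\nabla c_0$, $\partial_rd_g|_S=0$, linearly in $g$.

- For $g=3\mu$, take $d_g=\mu(1-\frac34t^2+\frac12t^3)$, whose trace is $g/4$. Treat the other coordinate directions in the same way.
- If $\Pi_1g=0$, the right side is $O(r^{-4})$, and we take the solution in $\mathcal H$. By (2.4) and (2.5), its trace in degree $n$ is $\Pi_ng/(4(n+1))$.

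Thus $M(d_g|_S)=Lg$. The trace is bounded in $C^{3,1/2}$ by $C\|g\|_{\mathcal X}$, so $L$ is compact.

Estimate (5.1) applies to $d_g$ and to $d=c_g-c_{g'}$. For the explicit function this is clear. In the other cases the gradient and Laplacian are in $L^2$, hence so is the Hessian. We have
$$
\Delta d=v_{g'}\cdot\nabla d+v_{g-g'}\cdot\nabla c_g .
$$
Since $\Pi_1g'=0$, we have $|v_{g'}|\le C\|g'\|_{\mathcal X}\,r^{-2}$. So the first term is at most $C\|g'\|_{\mathcal X}[d]$ in $\mathcal Y$. Absorbing it gives $[d]\le C\|g-g'\|_{\mathcal X}$. The case $g'=0$, together with (2.7) and the continuity of $\langle c_g\rangle$, shows that $\nabla(c_g-c_0)\to0$ in $\mathcal Y$. Finally,
$$
\Delta(d-d_{g-g'})=v_{g'}\cdot\nabla d+v_{g-g'}\cdot\nabla(c_g-c_0)
$$
is $o(\|g-g'\|_{\mathcal X})$ in $\mathcal Y$, and (5.1) completes the proof. ∎

## 6. Main proof

Given a steady state, rotate coordinates so that $\Pi_1c|_S=a\mu$ with $a\ge0$. Put $k=\mathrm{Pe}\,a/3$. Then
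$$
v_g=2k\nabla\phi+\operatorname{curl}A_g,\qquad|U|=\tfrac23a .
$$
By (2.1) and (2.7), $\langle c\rangle^2+\frac23a^2\le\langle c\rangle$. Hence $a^2\le\frac38$, that is,
$$
|U|\le1/\sqrt6,\qquad k\le\mathrm{Pe}/\sqrt{24} .\tag{6.1}
$$

**Proposition 6.1.** *There is an absolute $\varepsilon>0$ such that every steady state with $\mathrm{Pe}\le4+\varepsilon$ satisfies $a\le\frac34k-\frac1{50}k^2$.*

*Proof.* The inequalities
$$
\mathrm{Pe}/\sqrt{24}<0.82,\qquad\mathrm{Pe}^2\Big(0.88\cdot\frac4{105}+\frac{0.205}{12}\Big)<0.81\tag{6.2}
$$
hold at $\mathrm{Pe}=4$, where the left sides are $0.816\ldots$ and $0.8097\ldots$. Choose $\varepsilon$ so that they hold at $4+\varepsilon$. We may assume $k>0$. By (6.1), the quasimode $h$ of §4 is defined for this $k$.

*Step 1: the energy inequality.* The difference $\eta=c-h$ tends to zero, and
$$
-\Delta\eta+v_g\cdot\nabla\eta=f-\operatorname{curl}A_g\cdot\nabla h,\qquad-\partial_r\eta|_S=B .
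$$
By (2.4) and Lemmas 2.1, 2.2 and 4.1, these data define an element of $\mathcal H^*$. Lemma 2.3 gives
$$
N^2:=\|\nabla\eta\|^2=\int f\eta+\langle B\eta\rangle+\int(A_g\times\nabla h)\cdot\nabla\eta .
$$
Let $N_0,N_1,N_2,Q$ be the quantities of Lemma 2.1 for $\eta$. Since $m_n\le1$, (2.1) gives $|g|_*\le\mathrm{Pe}\,(N_2+|h|_*)$. Then Lemma 4.1(a), Lemma 2.2 and (6.2) give
$$
\|A_g\times\nabla h\|\le0.9\,(N_2+|h|_*).
$$
Therefore
$$
D:=N^2-0.9NN_2\le RQ+0.9|h|_*N,\qquad R=0.26\|r^2f\|+\sqrt{\langle B^2\rangle/3} .\tag{6.3}
$$

*Step 2: isolating the dipole.* From $0.9NN_2\le0.4N^2+0.50625N_2^2$ we get
$$
D\ge0.6(N_0^2+N_1^2)+0.09375N_2^2 .
$$
Hence $N_1Q\le\frac{25}{24}N_1^2+0.24Q^2\le2.56D$. By Cauchy–Schwarz, $N_1/2.3+0.9N_2\le N$, so $N_1N\le2.3D$. Multiplying (6.3) by $N_1$ and dividing by $D$ yields
$$
N_1\le2.56R+2.07|h|_* .
$$
If $D=0$, then $N=0$ and this is trivial. Now insert Lemma 4.1(b,c), with $p^2=\frac94k^2(1+\ell^2)^{-2}$ and $\sigma=\ell p$. Using (2.1) in degree one, we obtain
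$$
\frac\ell{k^2}\sqrt{\tfrac23}\,\big(a-3\langle\mu h\rangle\big)\le\frac\ell{k^2}N_1\le0.66+\frac{0.96k\ell^2+0.78\ell+1.24}{(1+\ell^2)^2} .\tag{6.4}
$$

*Step 3: comparison with the deficit.* We have $\frac34k\ell-p=\frac34k^2\big(1+\frac{1+\ell}{1+\ell^2}\big)$. So Lemma 4.1(c) gives
$$
\frac\ell{k^2}\sqrt{\tfrac23}\,\big(\tfrac34k-3\langle\mu h\rangle\big)\ge0.6+0.61\,\frac{1+\ell}{1+\ell^2} .
$$
Subtracting (6.4),
$$
\frac\ell{k^2}\sqrt{\tfrac23}\,\big(\tfrac34k-a\big)\ge\frac{\ell^2}{(1+\ell^2)^2}\Big[1.45-\frac{0.69}{\ell^2}-\frac{0.17}\ell-0.35\ell-0.06\ell^2\Big].
$$
The bracket is concave. It equals $0.18$ at $\ell=1$ and $0.2525$ at $\ell=2$. The factor in front is at least $0.178$ for $1\le\ell\le1.82$. The right side therefore exceeds $0.032$, and $\frac34k-a\ge k^2/50$. ∎

**Proposition 6.2.** *For every $\mathrm{Pe}>4$, the map $\mathrm{Pe}\,\Phi$ has a nonzero fixed point. If $\mathrm{Pe}<\mathrm{Pe}_2$, it has an axisymmetric one.*

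*Proof.* We use homotopy invariance, excision and the product formula for the Leray–Schauder degree. We also use the index formula [Dei85, §8]: if a compact map is differentiable at a fixed point and $1$ is not an eigenvalue of the derivative, the index is $(-1)^\nu$. Here $\nu$ is the total algebraic multiplicity of the eigenvalues greater than $1$.

For a closed subgroup $G\subset O(3)$, let $\mathcal X^G$ be the space of $G$-invariant functions. By Lemma 5.2, $I-\mathrm{Pe}\,\Phi$ has degree $1$ on large balls of $\mathcal X^G$. So if $0$ is the only fixed point in $\mathcal X^G$, its index $i(G)$ equals $1$.

Let $G_n$ be generated by the reflection $x_2\mapsto-x_2$ and the rotation by $2\pi/n$ about $e_3$. Let $G_\infty$ be generated by that reflection and all rotations about $e_3$. In degrees $1,\dots,n$, the $G_\infty$-invariant harmonics are the zonal ones. The group $G_n$ has exactly one more, namely $\operatorname{Re}(x_1+ix_2)^n$. Write $\pm G$ for the group generated by $G$ and $-I$.

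If $4<\mathrm{Pe}<\mathrm{Pe}_2$, Lemma 5.3 gives $i(G_\infty)=-1$. This proves the second assertion.

For the first, suppose that $0$ is the only fixed point, so that $i(G)=1$ for all $G$. Choose $n$ with $\mathrm{Pe}_n<\mathrm{Pe}\le\mathrm{Pe}_{n+1}$. The kernel of $I-\mathrm{Pe}\,L$ lies in degree $n+1$.

*Suppose $n$ is even.* Functions invariant under $\pm G_n$ or $\pm G_\infty$ are even, so they have no part of degree $n+1$. The index formula applies and gives $i(\pm G_n)=-i(\pm G_\infty)$. This is a contradiction.

*Suppose $n$ is odd.* Then $I-\mathrm{Pe}\,L$ is invertible on odd functions. Let $G=G_n$ or $G_\infty$, and split $g\in\mathcal X^G$ into even and odd parts $g_e+g_o$. Consider
$$
\Phi_s(g)=\Phi(g_e)+Lg_o+s\big[\Phi(g)-\Phi(g_e)-Lg_o\big],\qquad0\le s\le1 .
$$
If $g=\mathrm{Pe}\,\Phi_s(g)$, take odd parts and apply Lemma 5.3 with $g'=g_e$. This gives $(I-\mathrm{Pe}\,L)g_o=o(\|g_o\|_{\mathcal X})$ as $g\to0$, uniformly in $s$. For small $g$ it forces $g_o=0$, and then $g_e=0$ by assumption.

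So the homotopy is admissible on a small ball. At $s=0$ the map is a product, and
$$
i(G)=i(\pm G)\,(-1)^{\nu(G)},
$$
where $\nu(G)$ is the dimension of the $G$-invariant harmonics of odd degree at most $n$. Hence $\nu(G)$ is even for both groups. But $\nu(G_n)=\nu(G_\infty)+1$, again a contradiction. ∎

*Proof of Theorem 1.* If $\mathrm{Pe}\le4+\varepsilon$ and $U\ne0$, Proposition 6.1 and $a=3k/\mathrm{Pe}$ give
$$
0<\frac k{50}\le\frac34-\frac3{\mathrm{Pe}} .
$$
This is impossible for $\mathrm{Pe}\le4$. In that range $U=0$, and Proposition 3.1 gives part 1. The same inequality gives part 4 for $\mathrm{Pe}\le4+\varepsilon$, and (6.1) gives it for larger $\mathrm{Pe}$. Part 2 follows from Proposition 6.2 and Lemma 5.2. Part 3 follows from Propositions 3.1 and 6.2, since $7/m_2<\mathrm{Pe}_2$. ∎

## 7. An example (active drops)

We check that the drop model of [MM19; Mic23, §4.2] is admissible. The drop is spherical and force-free. It contains a Stokes flow $u^{\rm i}$, whose viscosity is $\lambda>0$ times the outer one. Both flows are tangent to $S$, and there
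$$
u-u^{\rm i}=\alpha_0\nabla_Sc,\qquad\big[(\Sigma-\Sigma^{\rm i})e_r\big]_{\rm tan}=-\beta_0\nabla_Sc .
$$
Here $\Sigma,\Sigma^{\rm i}$ are the stresses. The phoretic and Marangoni coefficients $\alpha_0,\beta_0\ge0$ are not both zero.

Let $Y$ be a harmonic of degree $n$. The inner flow with surface velocity $\nabla_SY$ has tangential stress $\lambda(2n+1)\nabla_SY$. For the outer flow (2.2), it is $-(2n+1)\nabla_SY$ if $n\ge2$, and $-2\nabla_SY$ if $n=1$. Solving the two interface conditions gives $u|_S=\nabla_S\sum m_n\Pi_nc$, with
$$
m_1=\frac{3\lambda\alpha_0+\beta_0}{2+3\lambda},\qquad m_n=\frac{\lambda\alpha_0+\beta_0/(2n+1)}{1+\lambda}\quad(n\ge2).
$$
Choose the velocity scale in the definition of $\mathrm{Pe}$ so that $m_1=1$. Then $0<m_2\le(2+3\lambda)/(3+3\lambda)<1$, and Theorem 1 applies.

A pure Marangoni drop has $\alpha_0=0$ and $m_2<3/5$. It therefore has a self-propelled state for every $4<\mathrm{Pe}\le35/3$, and none for $\mathrm{Pe}\le4$, whatever its viscosity.

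## Appendix A. Proof of Lemma 4.1

Put $b=\sigma^2/k^2$. On $0<k\le0.82$, the ratio $\sigma/k$ decreases and $p$ increases. We find
$$
0.63k\le\sigma\le0.75k,\qquad0.4\le b\le\tfrac9{16},\qquad\tfrac k3\le p\le\min\big(0.29,\tfrac{3k}{4\ell}\big).
$$
The definition of $\xi$ gives $k(1-\sigma-b/2)\le\xi\le k(1-0.63k)$. Also $\xi-p=(1-t)\big(\sigma-\frac k2(1+t)\big)\le\rho/4$. Consequently
$$
0\le\xi\le\min(0.4,\ 0.29+\rho/4),\qquad\xi/\ell\le0.234 .\tag{A.1}
$$
With $s=z(1-\mu)\ge0$, we have $rh=e^{\xi-s}/\ell$. In particular, $0<h\le2/r$.

**Proof of (a).** Write $r^4|\nabla h|^2=F^2+T^2$, where
$$
F=e^{z\mu-\rho}\Big(1+\frac{\rho-\mu r\partial_rz}\ell\Big),\qquad T=\frac{e^{z\mu-\rho}}\ell\,z\sqrt{1-\mu^2} .
$$
For the tangential part,
$$
T^2=\frac{e^{2\xi}}{\ell^2}(2\rho s+2\xi s-s^2)e^{-2s}\le\frac{e^{2\xi}}{\ell^2}\Big(\frac\rho e+\frac{\xi^2}{1+2\xi}\Big).
$$
Here we used $e^s\ge1+s$ and $(1+2\xi)(2\xi s-s^2)\le\xi^2(1+s)^2$. By (A.1) and $k/\ell^2\le\frac14$,
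$$
T^2\le0.205(r-1)+0.068 .\tag{A.2}
$$

For the radial part, $0\le r\partial_rz=kr-kt^2+\sigma t<\ell+\rho$, so $F>0$. The inequality $\log(1+x)\le x$ gives
$$
\ell\log F\le-(1-\mu)k\rho+\mu\Gamma,\qquad\Gamma=\ell z-r\partial_rz-k\rho=k(1-t)\Big(p-\frac k2-\frac{3+k}2t\Big).
$$

If $\mu\ge0$, then
$$
\log F\le\frac{\Gamma_+}\ell\le\frac{k^2(1-2k)_+}{4\ell^2}<0.006 .
$$
The maximum in the last step occurs where $k^2+3k=1$. With (A.2), this gives $F^2+T^2\le1.085+0.205(r-1)$, which is (a).

If $\mu\le0$, then $\ell\log F\le|\mu|(-2k\rho-\Gamma)$. Put $\tau=1-t$. Since $\rho\ge k\tau(1+\tau)$ and $p\ge k/3$,
$$
-2k\rho-\Gamma\le k\tau\Big(\frac32-k-p-\frac{3+5k}2\tau\Big)\le\frac{k(\frac32-\frac43k)^2}{2(3+5k)}\le0.0325\,\ell .
$$
The last inequality says that $\frac{16}9k^3-4.325k^2+1.73k-0.195\le0$. On $[0,0.82]$ this cubic has its maximum at $k=0.233\ldots$, where it is less than $-0.004$. Thus $F^2\le e^{0.065|\mu|}\le1+0.068|\mu|$.

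For $\mu\le0$ we also have $T^2\le(1-\mu^2)\,T^2|_{\mu=0}$. By (A.2),
$$
F^2+T^2\le1+0.068(1+|\mu|-\mu^2)+0.205(r-1)\le1.085+0.205(r-1).
$$

**Proof of (b).** We compute
$$
1-|\nabla\phi|^2=t^3\big[\mu^2(2-t^3)-(1-\mu^2)(1+\tfrac14t^3)\big],\qquad|\nabla y|^2=t^3\big[t+(1-\mu^2)(\ell^2-1+k\rho)\big].
$$
With $j=b(\ell^2-1)$, formula (4.3) becomes
$$
r^4f=rh\,\big[k^2q+k\sigma^2\rho(1-\mu^2)\big],\qquad q=\tfrac23j+bt-\tfrac12t^3+(3-j-\tfrac34t^3)(\mu^2-\tfrac13).
$$
The norm $\|r^2f\|$ is the root mean square of $r^4f$ over $(t,\mu)\in[0,1]\times[-1,1]$. We estimate the two terms separately.

The mean square of $q$ is
$$
\int_0^1\Big[\big(\tfrac23j+bt-\tfrac12t^3\big)^2+\tfrac4{45}\big(3-j-\tfrac34t^3\big)^2\Big]dt,
$$
which is convex in $(b,j)$. We have $b+j/3=\frac34\big(1-(1+\ell^2)^{-2}\big)\le0.71$. So $(b,j)$ lies in the quadrilateral with the following vertices.

| $(b,j)$ | $(0.4,\,0)$ | $(9/16,\,0)$ | $(9/16,\,0.4425)$ | $(0.4,\,0.93)$ |
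|---|---|---|---|---|
| mean square of $q$ | $0.716\ldots$ | $0.735\ldots$ | $0.711\ldots$ | $0.805\ldots$ |

Hence the mean square of $q$ is at most $0.81$.

Since $q$ is even in $\mu$, only the even part of $(rh)^2$ contributes to the first term. That part is at most $\ell^{-2}e^{-2\rho}\cosh2z$. By (A.1), for $0\le\rho\le0.44$,
$$
e^{-2\rho}\cosh2z\le\tfrac12\big(e^{0.58+\rho/2}+e^{-0.58-9\rho/2}\big).
$$
The right side is convex, with endpoint values $1.172\ldots$ and $1.151\ldots$. For larger $\rho$ we use $\xi\le0.4$ instead, and the resulting bound decreases. So the first term contributes at most $\sqrt{1.18\cdot0.81}\,k^2/\ell\le0.98k^2/\ell$.

For the second term, $\rho\le z$ gives
$$
rh\,\rho(1-\mu^2)\le\ell^{-1}e^\xi\,se^{-s}(1+\mu)\le\ell^{-1}e^{-0.6}(1+\mu).
$$
Its root mean square is at most $2e^{-0.6}/(\sqrt3\,\ell)\le0.64/\ell$.

**Proof of (c).** The functions $(1-(1-x)e^x)^2$ and $(e^x-1)^2$ have nonnegative Taylor coefficients. Evaluating at $x=\pm0.29$ therefore shows that their even parts are at most $0.271x^4$ and $1.05x^2$, respectively, for $|x|\le0.29$. Taking $x=p\mu$ gives $\langle B^2\rangle\le0.271p^4/5\le(0.233p^2)^2$.

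On $S$ we have $h=e^{p\mu}/\ell$. Since $n+1\le\frac12n(n+1)$ for $n\ge2$,
$$
\ell^2|h|_*^2\le\tfrac12\big\langle|\nabla_S(e^{p\mu}-p\mu)|^2\big\rangle=\tfrac12p^2\big\langle(1-\mu^2)(e^{p\mu}-1)^2\big\rangle\le0.07p^4\le(0.265p^2)^2 .
$$
Finally, $3\langle\mu e^{p\mu}\rangle=p+p^3/10+p^5/280+\dots\le p+p^3/9$, and $p^3\le\frac{27}{64}k^3/\ell^3\le k^2/16$. This gives the last bound. ∎
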